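\documentclass[11pt,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Real}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}_2}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\CFB}{C_{\mathrm{FB}}}
\newcommand{\CFBn}{C_{\mathrm{FB},n}}

\begin{document}

\title{A Short Proof of the Feedback Capacity Formula for Stationary Gaussian Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim's variational formula for the feedback capacity of a stationary
Gaussian channel is given a short proof that starts from the definition
of capacity. The main step reads a time-invariant filter and a power
spectrum directly off an arbitrary feedback code, by regressing the
Fourier transform of the input on that of the noise innovations.
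Parseval's identity then gives the converse at every block length, with
no error term. No finite-block optimization problem is needed, and no
stationary process has to be built from the code. The filter-only
formula, the optimality of $k$-dimensional codes of Schalkwijk--Kailath
type for autoregressive moving average noise of order $k$, and the closed
form for $k=1$ are then deduced briefly.
\end{abstract}

\section{Introduction}

A message $W$, uniform on $\{1,\ldots,\lceil e^{nR}\rceil\}$, is to be
sent in $n$ uses of the channel $Y_i=X_i+Z_i$. The noise $\{Z_i\}$ is a
zero-mean stationary Gaussian process with spectral density $S_Z$,
independent of $W$. A feedback code chooses each input $X_i$ as a function
of $W$ and the past outputs $Y^{i-1}$, subject to
\[
\frac1n\sum_{i=1}^n EX_i^2\le P,
\]
where $P>0$, and estimates $W$ from $Y^n$. The feedback capacity $\CFB$ is
the supremum of the rates $R$ at which the error probability can be made
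to vanish as $n\to\infty$. Logarithms are natural, and $\int f$ stands for
$\int_{-\pi}^{\pi}f(e^{i\theta})\,d\theta/2\pi$. As in \cite{Kim}, the
Paley--Wiener condition $\int|\log S_Z|<\infty$ is assumed throughout.

Cover and Pombra \cite{CP} proved a coding theorem in terms of
\begin{equation}\label{eq:cp}
\CFBn=\max_{K_V,B_n}\frac1{2n}\log
\frac{\det\bigl(K_V+(I+B_n)K_Z(I+B_n)'\bigr)}{\det K_Z},
\end{equation}
where $K_Z$ is the covariance of $Z^n$, $K_V\succeq0$, $B_n$ is strictly
lower triangular, and $\operatorname{tr}(K_V+B_nK_ZB_n')\le nP$. The main
theorem of Kim \cite[Theorem IV.1; Theorem 3.2 in the journal
version]{Kim} identifies the limit:
\begin{equation}\label{eq:main}
\CFB=\sup_{S_V,B}\ \half\int\log\frac{S_V+|1+B|^2S_Z}{S_Z}.
\end{equation}
Here $S_V$ is a power spectral density, $B(z)=\sum_{k=1}^m b_kz^k$ is a
real strictly causal polynomial, and $\int(S_V+|B|^2S_Z)\le P$.

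The difficult half of \eqref{eq:main} is the converse, which says that
time-varying strategies gain nothing. Kim starts from the Cover--Pombra
theorem and repeats a maximizer of \eqref{eq:cp} over successive blocks.
He randomizes the time origin, passes to the Gaussian process with the
same covariance, and must then show that this process still comes from a
strictly causal filter. In the other direction he needs continuity in $P$,
which he obtains from a convex reformulation of \eqref{eq:cp}.

We replace the whole construction by one linear regression. Given any
code, linear or not, let $\hat X$ and $\hat U$ be the Fourier transforms
of its $n$ inputs and of the $n$ noise innovations, and put
\[
G=\frac1n E\bigl[\hat X\,\overline{\hat U}\bigr],\qquad
S_V=\frac1n E|\hat X-G\hat U|^2 .
\]
The filter $G$ is strictly causal because an input cannot anticipate an
innovation. Lemma~\ref{lem:converse} shows that the rate associated with
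$(S_V,G)$ is at least $I(W;Y^n)/n$. There are no edge effects to estimate,
since the terms past time $n$ enter Parseval's identity with the favorable
sign. A short approximation lemma turns $G$ into a finite filter acting on
the noise. It also leaves some power unused, so continuity in $P$ is not
needed. Achievability is by random coding. The complete proof is
Section~\ref{sec:var}, and it cites only the classical facts in
Section~\ref{sec:prelim}.

The subject goes back to the linear codes of Schalkwijk and Kailath
\cite{SK} and Butman \cite{Butman}; see \cite{Kim} for its history. For
state-space noise, Yang, Kav\v{c}i\'c, and Tatikonda \cite{YKT} work
conditionally on the initial noise state, as we do on the remote past.
For such noise Sabag, Kostina, and Hassibi \cite{SKH} obtain a converse by
averaging the variables of a sequential convex program over time. Kim also
stated that one may take $S_V=0$ in \eqref{eq:main}, and based his results
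for autoregressive moving average (ARMA) noise on this. Derpich and
{\O}stergaard \cite{DO} found a gap in that step, which does not affect
\eqref{eq:main}. The gap was closed by Fay and Sabag \cite{FS} for
rational spectra and by Su, Xu, and Han \cite{SXH} in general. Optimal
finite-dimensional schemes for ARMA noise are given in \cite{FS} and by Su
and Han \cite{SH}. Both \cite{SXH} and \cite{SH} take \eqref{eq:main} as
given.

To our knowledge the converse argument here is new. Several other
ingredients are borrowed. The change of variable from $B$ to a filter on
the innovations appears in Liu and Han \cite{LH}. In
Lemma~\ref{lem:achieve}, the random code and the chi-square estimate are
those of \cite{CP}, and the use of a small white input component is from
\cite{Kim}; we give the argument in full. The removal of $S_V$ by Schur
functions, Blaschke products, and Beurling's theorem is the method of
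\cite{SXH}, where Blaschke interpolation is also applied to rational
spectra. The principle behind Lemma~\ref{lem:sk}, that the zeros of $1+B$
in the unit disc carry the message, is that of Elia \cite{Elia} and Li and
Elia \cite{LE}.

Sections~\ref{sec:code} and~\ref{sec:arma} are not needed for
\eqref{eq:main}. They recover the filter-only formula and the main
conclusions for ARMA noise, without duality or Riccati equations.

\section{Mathematical Preliminaries}\label{sec:prelim}

\subsection{Spectral Factorization and Entropy Rate}

Let $\HH$ be the Hardy space of power series $\sum_{k\ge0}f_kz^k$ with
\emph{real} square-summable coefficients. We identify its elements with
their boundary values on $|z|=1$, so that $\langle f,g\rangle=\int f\bar g$
and $\|f\|^2=\int|f|^2=\sum f_k^2$. Polynomials are also real. A
\emph{spectrum} is a nonnegative, even, integrable function on the circle.

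\begin{lemma}[Canonical factorization {\cite[Theorems 17.16, 17.17, 17.23]{Rudin}}]
\label{lem:factor}
Every nonzero $f\in\HH$ has $\log|f|\in L_1$. Every spectrum $S$ with
$\log S\in L_1$ has a canonical (outer) factor $F\in\HH$ such that
\begin{enumerate}
\item[(i)] $|F|^2=S$ almost everywhere, and $\log F(0)=\half\int\log S$;
\item[(ii)] the polynomial multiples of $F$ are dense in $\HH$;
\item[(iii)] if $f\in\HH$ and $|f|^2\le S$ almost everywhere, then $f/F$
is analytic and bounded by $1$ in the unit disc.
\end{enumerate}
\end{lemma}

Part (ii) is Beurling's theorem. Part (iii) is not used until
Section~\ref{sec:code}.

\begin{lemma}[Szeg\H{o}--Kolmogorov {\cite{GS}, \cite[Section 12.5]{CT}}]
\label{lem:szego}
Let $S$ be a spectrum with $\log S\in L_1$. Then
\[
\inf_A\int|A|^2S=\exp\int\log S,
\]
where $A$ ranges over polynomials with $A(0)=1$. A stationary Gaussian
process with spectrum $S$ has differential entropy rate
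$\half\int\log(2\pi eS)$.
\end{lemma}

We write $H(z)=\sum_{k\ge0}h_kz^k$ for the canonical factor of $S_Z$. Only
the law of the noise matters, so we may take
\[
Z_i=\sum_{k\ge0}h_kU_{i-k},
\]
where the innovations $U_j$, $j\in\mathbb Z$, are i.i.d.\ $N(0,1)$ and
independent of $W$.

\subsection{Random Coding}

\begin{lemma}[Shannon \cite{Shannon}]\label{lem:shannon}
Let a channel with transition density $p(y|v)$ have random input $V$ and
output $Y$, and put $\imath=\log\bigl(p(Y|V)/p(Y)\bigr)$. Draw $M$
codewords independently from the law of $V$. For every $\gamma>0$, the
error probability of maximum likelihood decoding, averaged over codebooks,
is at most $\Pr\{\imath\le\log M+\gamma\}+e^{-\gamma}$.
\end{lemma}

\section{Variational Characterization of the Feedback Capacity}
\label{sec:var}

\begin{theorem}[Kim]\label{thm:main}
For every noise spectrum $S_Z$ with $\log S_Z\in L_1$ and every $P>0$,
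\[
\CFB=\sup_{S_V,B}\ \half\int\log\frac{S_V+|1+B|^2S_Z}{S_Z},
\]
where $S_V$ ranges over spectra\footnote{Allowing $S_V$ to be non-even
changes nothing. Its even part has the same power and, by concavity of the
logarithm, gives at least the same value.} and $B$ over polynomials with
$B(0)=0$, subject to $\int(S_V+|B|^2S_Z)\le P$.
\end{theorem}

It is convenient to let the filter act on the innovations. A \emph{pair}
$(S_V,G)$ consists of a spectrum $S_V$ and a function $G\in z\HH$. Its
\emph{power}, \emph{output spectrum}, and \emph{rate} are, respectively,
\[
\int(S_V+|G|^2),\qquad S_Y=S_V+|H+G|^2,\qquad
\half\int\log\frac{S_Y}{S_Z}.
\]
Since $H+G$ is nonzero at the origin, $\log S_Y\in L_1$ by
Lemma~\ref{lem:factor}. We call a pair \emph{finite} if $G=BH$ for a
polynomial $B$. The supremum in the theorem is that of the rate over
finite pairs of power at most $P$.

\begin{lemma}[From a code to a pair]\label{lem:converse}
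Let each $X_i$ be a function of $(W,Y^{i-1})$, with
$\sum_{i=1}^nEX_i^2\le nP$. Then some pair has power at most $P$ and rate
at least $I(W;Y^n)/n$.
\end{lemma}

\begin{proof}
Put $\hat X(z)=\sum_{i=1}^nX_iz^i$ and $\hat U(z)=\sum_{i=1}^nU_iz^i$. On
the unit circle define
\[
G=\frac1nE\bigl[\hat X\,\overline{\hat U}\bigr]
 =\frac1n\sum_{i,j=1}^nE[X_iU_j]\,z^{i-j},\qquad
S_V=\frac1nE|\hat X-G\hat U|^2 .
\]
The input $X_i$ is a function of $(W,U_{-\infty}^{i-1})$, so
$E[X_iU_j]=0$ for $j\ge i$. Thus $G\in z\HH$, and $(S_V,G)$ is a pair.
Since $E|\hat U|^2=n$, the residual $\hat X-G\hat U$ is orthogonal to
$\hat U$ at each point of the circle. Hence
\begin{equation}\label{eq:pyth}
\frac1nE|\hat X|^2=S_V+|G|^2,\qquad
\frac1nE|\hat X+H\hat U|^2=S_V+|H+G|^2=S_Y .
\end{equation}
Integrating the first identity shows that the power is at most $P$.

To bound the information, fix a polynomial $A$ with $A(0)=1$ and expand
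\[
A\,(\hat X+H\hat U)=\sum_{i\ge1}T_iz^i .
\]
For $i\le n$, the coefficient of $z^i$ in $\hat X+H\hat U$ is
$Y_i-\sum_{j\le0}h_{i-j}U_j$. So $Y_i-T_i$ is a function of
$(Y^{i-1},U_{-\infty}^0)$, which gives the first of the two bounds
\begin{align*}
h(Y_i\mid Y^{i-1},U_{-\infty}^0)&\le h(T_i)\le\half\log(2\pi e\,ET_i^2),\\
h(Y_i\mid W,Y^{i-1},U_{-\infty}^0)&\ge h(Y_i\mid W,U_{-\infty}^{i-1})
=\half\log(2\pi e\,h_0^2).
\end{align*}
The second holds because conditioning reduces entropy. Now use, in turn,
the independence of $W$ and $U_{-\infty}^0$, the chain rule, the concavity
of the logarithm, and Parseval's identity with \eqref{eq:pyth}:
\begin{align*}
\frac1nI(W;Y^n)&\le\frac1nI(W;Y^n\mid U_{-\infty}^0)
\le\frac1{2n}\sum_{i=1}^n\log\frac{ET_i^2}{h_0^2}\\
&\le\half\log\Bigl(\frac1{nh_0^2}\sum_{i=1}^{\infty}ET_i^2\Bigr)
=\half\log\Bigl(\frac1{h_0^2}\int|A|^2S_Y\Bigr).
\end{align*}
By Lemma~\ref{lem:szego} and $\log h_0^2=\int\log S_Z$, the infimum of the
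last expression over $A$ is the rate of the pair.
\end{proof}

\begin{lemma}[From a pair to a finite pair]\label{lem:approx}
Let $(S_V,G)$ have power at most $P$ and rate $R$, and let $0<t<1$. Then
there is a finite pair $(\tilde S_V,BH)$ with $\inf\tilde S_V>0$, power
less than $P$, and rate at least $R+\half\log t$.
\end{lemma}

\begin{proof}
For $F\in z\HH$ put $S_F=\max\{tS_Y-|H+F|^2,\,0\}$. The pair $(S_F,F)$ has
output spectrum at least $tS_Y$, hence rate at least $R+\half\log t$. Its
power is continuous in $F$, because $f\mapsto|f|^2$ is continuous from
$\HH$ to $L_1$. At $F=tG$ the identity
\[
tS_Y-|H+tG|^2=tS_V+t(1-t)|G|^2-(1-t)|H|^2
\]
gives $S_F+|F|^2\le t(S_V+|G|^2)$, so the power there is at most $tP<P$.
By Lemma~\ref{lem:factor}(ii), applied to $tG/z$, we can choose a
polynomial $B$ with $B(0)=0$ and with $F=BH$ so close to $tG$ that the
power is still less than $P$. Let $\tilde S_V$ be $S_F$ plus a
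sufficiently small positive constant.
\end{proof}

\begin{lemma}[From a finite pair to a code]\label{lem:achieve}
Let $(S_V,BH)$ be a finite pair with $S_V\ge\epsilon>0$, power $P'<P$, and
rate $R$. Then every rate $R'<R$ is achievable.
\end{lemma}

\begin{proof}
Let $B(z)=\sum_{k=1}^mb_kz^k$. Feedback tells the transmitter the past
noise samples $Z_j=Y_j-X_j$. To convey a codeword $v^n$ it sends
\begin{equation}\label{eq:encoder}
X_i=v_i+\sum_{k=1}^{\min\{m,\,i-1\}}b_kZ_{i-k}.
\end{equation}
Then $Y^n=v^n+N^n$, where $N^n$ is the image of $Z^n$ under a triangular
matrix with unit diagonal. In particular $h(N^n)=h(Z^n)$.

Let the codeword be a segment $V^n$ of a zero-mean stationary Gaussian
process with spectrum $S_V$, independent of the noise. From time $m+1$ on,
the input has power $P'$ and the output is stationary with spectrum $S_Y$.
The process $V$ is the sum of white noise of variance $\epsilon$ and an
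independent process, so
$h(Y^m\mid Y_{m+1}^n)\ge\frac m2\log(2\pi e\epsilon)$. By
Lemma~\ref{lem:szego},
\begin{equation}\label{eq:info}
I(V^n;Y^n)=h(Y_{m+1}^n)+h(Y^m\mid Y_{m+1}^n)-h(Z^n)\ge nR-o(n).
\end{equation}

Let $K_Y$ and $K_N$ be the covariances of $Y^n$ and $N^n$. The information
density is
\[
\imath=I(V^n;Y^n)+\half(Y^n)'K_Y^{-1}Y^n-\half(N^n)'K_N^{-1}N^n .
\]
Each quadratic form is chi-square with $n$ degrees of freedom, so
$(\imath-I(V^n;Y^n))/n\to0$ in probability. Apply Lemma~\ref{lem:shannon}
with $M=\lceil e^{nR'}\rceil$ and $\gamma=n(R-R')/2$. It bounds the mean
error probability of a random codebook by some $\delta_n\to0$. The mean
power tends to $P'$. By Markov's inequality, the codebook has error
probability above $\sqrt{\delta_n}$ or power above $P$ with probability at
most $\sqrt{\delta_n}+P'/P+o(1)$. This is less than $1$ for large $n$, so
a suitable codebook exists.
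\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C^*$ be the supremum of the rate over all pairs of power at most $P$.
By Lemma~\ref{lem:approx}, the supremum over finite pairs is also $C^*$.
Lemma~\ref{lem:converse} and Fano's inequality give $\CFB\le C^*$.
Lemmas~\ref{lem:approx} and~\ref{lem:achieve} give $\CFB\ge C^*$.
\end{proof}

\begin{remark}
The proof also identifies the limit of \eqref{eq:cp}, whose objective is
$I(V^n;Y^n)/n$ for $X^n=V^n+B_nZ^n$ with $V^n\sim N(0,K_V)$.
Lemma~\ref{lem:converse} does not require $W$ to be discrete, and with
$W=V^n$ it gives $\CFBn\le C^*$ for every $n$. Lemma~\ref{lem:approx} and
\eqref{eq:info} give $\liminf_n\CFBn\ge C^*$.
\end{remark}

\section{An Optimal Feedback Coding Scheme}\label{sec:code}

We now replace the random code by an explicit one. By a
\emph{$d$-dimensional Schalkwijk--Kailath (SK) code} we mean the encoder
\eqref{eq:encoder} with $(v_1,\ldots,v_d)$ taken from a lattice and
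$v_i=0$ for $i>d$. After $d$ channel uses, such a code sends only filtered
past noise.

\begin{theorem}\label{thm:filter}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\CFB=\sup_B\int\log|1+B|,
\]
where $B$ ranges over polynomials with $B(0)=0$ and $\int|B|^2S_Z\le P$.
Every rate below $\CFB$ is achieved by SK codes of a fixed finite
dimension, with doubly exponentially decaying error probability.
\end{theorem}

The formula was stated in \cite{Kim} and proved in \cite{SXH}. We begin
with the code, whose decoder is a polynomial division.

\begin{lemma}\label{lem:sk}
Let $B$ be a polynomial with $B(0)=0$ and $\int|B|^2S_Z<P$. Suppose that
$1+B$ is divisible by the real polynomial $D(z)=\prod_{j=1}^d(1-z/a_j)$,
where $d\ge1$ and $0<|a_j|<1$. Then $d$-dimensional SK codes achieve every
rate below $\rho=-\sum_j\log|a_j|$, with doubly exponentially decaying
error probability.
\end{lemma}

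\begin{proof}
Let $n\ge m=\deg B$. Put $Y(z)=\sum_{i=1}^nY_iz^{i-1}$, and define $Z(z)$
and $v(z)$ in the same way. By \eqref{eq:encoder},
\[
Y(z)=v(z)+(1+B(z))Z(z)-z^n\xi(z),
\]
where $z^n\xi(z)$ collects the terms of $B(z)Z(z)$ of degree at least $n$.
The polynomial $\xi$ is a fixed linear function of $Z_{n-m+1}^n$, so its
law does not depend on $n$.

Write $[f]\in\Real^d$ for the remainder of $f$ modulo $D$, and let $L$ be
multiplication by $z$ on remainders. The eigenvalues of $L$ are the $a_j$,
so $|\det L|=e^{-\rho}$. Since $D$ divides $1+B$,
\[
[Y]=v-L^n[\xi].
\]
Choose $\delta>0$ with $e^\delta\max_j|a_j|<1$, and consider the lattice
$e^{\delta n}L^n\mathbb Z^d$. The cells $v+e^{\delta n}L^n[0,1)^d$ of its
points $v$ tile $\Real^d$. They have volume $e^{-n(\rho-d\delta)}$ and
diameter tending to zero. Take as codewords the points whose cells meet
$[0,1]^d$. There are at least $e^{n(\rho-d\delta)}$ of them. They are
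bounded uniformly in $n$, so the average power tends to $\int|B|^2S_Z<P$.

The receiver rounds $e^{-\delta n}L^{-n}[Y]$ to the nearest integer
vector. It errs only if some coordinate of $[\xi]$ has modulus at least
$e^{\delta n}/2$. As $[\xi]$ has a fixed centered Gaussian law, this has
probability at most $2d\exp(-ce^{2\delta n})$ for some $c>0$. Finally,
$\delta$ can be arbitrarily small.
\end{proof}

To find suitable zeros we follow \cite{SXH}. Fix a pair $(S_V,G)$ of power
less than $P$ and rate $R>0$. By Lemmas~\ref{lem:converse}
and~\ref{lem:approx}, $R$ can be taken above any given number less than
$\CFB$. Let $H_Y$ be the canonical factor of $S_Y$. Put
\[
\phi=\frac{H+G}{H_Y},\qquad
J(\psi)=\|H_Y\|^2-2\langle H_Y\psi,H\rangle+\|H\|^2
\]
for bounded $\psi\in\HH$. By Lemma~\ref{lem:factor}, $|\phi|\le1$ in the
disc and $\phi(0)=e^{-R}$. Since $\|H_Y\|^2=\int S_V+\|H+G\|^2$, we have
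\[
J(\phi)=\int S_V+\|G\|^2<P .
\]
A \emph{Blaschke product of degree $d$} is a rational function that is
analytic on the closed disc, has modulus $1$ on the circle, and has $d$
zeros in the disc. Its modulus at $0$ is the product of the moduli of
those zeros.

\begin{lemma}\label{lem:blaschke}
Let $\psi\in\HH$ be a Blaschke product of degree $d$ with
$\psi(0)=\phi(0)$ and $J(\psi)<P$. Then the hypotheses of
Lemma~\ref{lem:sk} hold for some $B$ and $D$ with $\deg D=d$ and $\rho=R$.
\end{lemma}

\begin{proof}
Form $D$ from the zeros of $\psi$. Then $\rho=-\log\psi(0)=R$. The
function $f=H_Y\psi/D$ lies in $\HH$, and $f(0)=h_0$. Applying
Lemma~\ref{lem:factor}(ii) to $(f-H)/z$ gives polynomials $Q$ with
$Q(0)=1$ and $QH\to f$. For $B=DQ-1$,
\[
\int|B|^2S_Z=\|DQH-H\|^2\longrightarrow\|H_Y\psi-H\|^2=J(\psi)<P.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filter}]
Carath\'eodory's theorem \cite[Theorem I.2.1]{Garnett} provides, for each
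$N$, a Blaschke product $\psi_N\equiv\phi\pmod{z^N}$. We recall the
induction, valid for any $\phi\in\HH$ bounded by $1$, to see that the
coefficients stay real. For $N=0$ take $\psi_0=1$. Let $c=\phi(0)$. If
$|c|=1$, take $\psi_N=\phi=c$. Otherwise Schwarz's lemma gives
$\phi=(c+z\phi_1)/(1+cz\phi_1)$ with $\phi_1\in\HH$ bounded by $1$, and we
replace $\phi_1$ by its approximant of order $N-1$.

The function $H_Y(\psi_N-\phi)$ has norm at most $2\|H_Y\|$, and its first
$N$ coefficients vanish. Hence
\[
|J(\psi_N)-J(\phi)|\le4\|H_Y\|\Bigl(\sum_{k\ge N}h_k^2\Bigr)^{1/2}
\longrightarrow0 .
\]
So Lemmas~\ref{lem:blaschke} and~\ref{lem:sk} apply for large $N$, which
proves the coding statement. By Jensen's formula, the resulting $B$ has
$\int\log|1+B|\ge\rho=R$. The supremum is therefore at least $\CFB$. It is
at most $\CFB$ by Theorem~\ref{thm:main}.
\end{proof}

\section{Finite-Order ARMA Noise Spectra}\label{sec:arma}

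Suppose now that $H=p/q$, where $p$ and $q$ are polynomials of degree at
most $k$, with $k\ge1$. Here $q$ has no zero in the closed unit disc and
$p$ has none in the open disc.

\begin{theorem}\label{thm:armak}
For such noise, every rate below $\CFB$ is achieved by SK codes of
dimension at most $k$.
\end{theorem}

We replace Carath\'eodory's theorem by the Nevanlinna--Pick theorem, in
the following form \cite{Sarason}. Let $T$ be a polynomial of degree $k+1$
with all zeros in the open disc, and let $f$ be bounded and analytic there.
Among the functions $f+Tg$ with $g$ bounded and analytic, exactly one has
least supremum norm, and it is a constant multiple of a Blaschke product
of degree at most $k$. By uniqueness, it has real coefficients if $f$ and
$T$ do.

\begin{proof}[Proof of Theorem~\ref{thm:armak}]
Keep $\phi$ and $J$ as above, and take $T(z)=z^{k+1}q(1/z)$. Then
$T(0)=0$. On the circle $T\bar H=z^{k+1}p(1/z)$, a polynomial that vanishes
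at $0$, so $H$ is orthogonal to $T\HH$. Thus $\psi(0)$ and $J(\psi)$
depend only on the class of $\psi$ modulo $T$.

For real $s$, let $\nu(s)$ be the least supremum norm in the class of
$\phi+sz$. Then $\nu$ is continuous and $\nu(0)\le1$. Also
$\nu(s)\to\infty$ as $|s|\to\infty$, because $T$ does not divide $z$.
Since $J(\phi+sz)$ is affine in $s$, it is at most $J(\phi)$ on one of the
half-lines $s\ge0$ and $s\le0$. Choose $s$ on that half-line with
$\nu(s)=1$. The minimizer $\psi$ in this class is a Blaschke product of
degree at most $k$, with $\psi(0)=\phi(0)$ and $J(\psi)\le J(\phi)<P$.
Apply Lemmas~\ref{lem:blaschke} and~\ref{lem:sk}.
\end{proof}

For $k=1$ there is a single zero to place, and Kim's closed form follows.

\begin{theorem}\label{thm:arma1}
Let $H(z)=(1+\alpha z)/(1+\beta z)$ with $|\alpha|\le1$ and $|\beta|<1$.
Put $\sigma=1$ if $\beta\ge\alpha$ and $\sigma=-1$ otherwise. Then
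$\CFB=-\log x_0$, where $x_0$ is the unique solution in $(0,1)$ of
\[
Px^2=\frac{(1-x^2)(1+\sigma\alpha x)^2}{(1+\sigma\beta x)^2}.
\]
\end{theorem}

\begin{proof}
The function $x\mapsto H(\sigma x)$ is positive and nonincreasing on
$(-1,1)$. So $g(x)=(x^{-2}-1)H(\sigma x)^2$ decreases strictly from
$\infty$ to $0$ on $(0,1)$, and $x_0$ is the unique point where $g=P$.

Let $0<R<\CFB$. The preceding proof gives a polynomial $B$ with $B(0)=0$
and $\|BH\|^2<P$, and a real zero $a$ of $1+B$ with $-\log|a|>R$. The
function $BH$ vanishes at $0$ and equals $-H(a)$ at $a$. The
Cauchy--Schwarz inequality on its coefficients gives
$H(a)^2\le\|BH\|^2a^2/(1-a^2)$. Hence
\[
g(|a|)\le(a^{-2}-1)H(a)^2<P,
\]
so $|a|>x_0$ and $R<-\log x_0$.

Conversely, take $a=\sigma x_0$ and
\[
G(z)=-H(a)\,\frac{(1-a^2)z}{a(1-az)} .
\]
The pair $(0,G)$ has power $g(x_0)=P$. Since $H+G$ vanishes at $a$,
Jensen's formula shows that its rate is at least $-\log x_0$. Thus
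$\CFB=C^*\ge-\log x_0$.
\end{proof}

\section{Concluding Remarks}

The proof of Theorem~\ref{thm:main} shows why time variation cannot help.
The power of a code and our bound on its information depend only on two
sets of time averages: the autocorrelations of the input, and its
correlations with the noise innovations. The single pair $(S_V,G)$
reproduces both. Neither linearity nor Gaussianity of the code plays a
role.

No step required a maximizer of the variational problem, so spectra that
are not bounded away from zero needed no separate treatment. We have
accordingly not addressed the existence and uniqueness of maximizers, or
the Riccati form of the ARMA capacity. For these, see
\cite{Kim,SKH,FS,SXH}.

\end{document}
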